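\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\bbb}[1]{\mathbb{B}_{#1}}
\newcommand{\kc}[1]{\mathcal{K}(#1)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ms}{MS}
\DeclareMathOperator{\E}{E}

\begin{document}
\title{Minimal genus Seifert surfaces as arcs\\ on a checkerboard surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hirasawa--Sakuma and Banks that identifies the Kakimizu complex of a non-split, prime, special alternating link. Each minimal genus Seifert surface is recorded by the arcs in which it meets one fixed checkerboard surface.
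\end{abstract}

\tableofcontents

\section{Introduction}

A link may bound several minimal genus Seifert surfaces, and its Kakimizu complex keeps track of which of them can be made disjoint. Our links are oriented and non-split. Seifert surfaces have no closed components, and are viewed as properly embedded in the link exterior $M$.

\begin{definition}[\cite{Kakimizu}]
Let $L$ be an alternating link. The \textit{Kakimizu complex} $\ms(L)$ has a vertex for each isotopy class of minimal genus Seifert surfaces in $M$, and a simplex for each finite set of classes with pairwise disjoint representatives.
\end{definition}

Seifert's algorithm on an alternating diagram always produces a vertex of $\ms(L)$ (\cite{Crowell,Murasugi,Gabai}). For the following diagrams one can read off the whole complex.

\begin{definition}
A diagram is \textit{special} if the surface given by Seifert's algorithm is one of its two checkerboard surfaces. We colour this surface black and the other white.
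\end{definition}

Hirasawa and Sakuma \cite{HS} used the flypes of such a diagram $D$ to define a complex $\kc{D}$ and a map $\mathcal{A}$ from its vertices to those of $\ms(L)$; both are recalled in Section \ref{complexsection}. They announced the next two theorems, and Banks \cite{Banks} proved them.

\begin{theorem}[\cite{HS}, \cite{Banks}]\label{mainthm}
Let $D$ be a reduced, special alternating diagram of a prime link $L$. Then $\mathcal{A}$ is an isomorphism from $\kc{D}$ to $\ms(L)$. In particular, each minimal genus Seifert surface for $L$ is the black surface of a special alternating diagram obtained from $D$ by flypes.
\end{theorem}

\begin{theorem}[\cite{HS}, \cite{Banks}]\label{ballthm}
For such a link, $\ms(L)$ is homeomorphic to a ball of dimension $\sum_\theta(|\E(\theta)|-1)$, where $\theta$ runs over the $\theta$--graphs of $D$.
\end{theorem}

Banks finds the surfaces disjoint from a given one by an induction on the number of crossings, with an analysis of the nugatory crossings that appear along the way. She tells these surfaces apart, and decides which pairs are disjoint, using sutured manifolds and a criterion for a link to be fibred. She then passes from local to global information by the contractibility of $\ms(L)$, due to Przytycki and Schultens \cite{PS}. Later Greene (\cite{Greene} Corollary 1.3) deduced from his characterisation of alternating links that every minimal genus surface comes from a special alternating diagram. His argument is short, but it does not address which of these surfaces are isotopic or disjoint.

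Here we prove all of Theorem \ref{mainthm} by intersecting Seifert surfaces with the white surface $W$ of $D$. There are two main steps. First, if a minimal genus surface misses the black surface, then its arcs in $W$ form a graph with the same Laplacian matrix as the Seifert graph (Lemma \ref{countlemma}). This dimension count replaces the induction. Second, the arcs are unchanged by isotopy of the surface (Proposition \ref{invariantprop}), which turns isotopy and disjointness into questions about arcs on $W$. No use is made of sutured manifolds, fibredness, contractibility, Greene's theorem or the flyping theorem. The one general property of $\ms(L)$ that we need is the following.

\begin{theorem}[\cite{Kakimizu}; for knots, \cite{ST}]\label{connectedthm}
The Kakimizu complex of a non-split link is connected.
\end{theorem}

Several ideas come from earlier work. Studying an alternating link through the arcs in which two spanning surfaces meet is the approach of Greene \cite{Greene} and Howie \cite{Howie}. That a flype preserves one checkerboard surface is basic to Kindred's proof of the flyping theorem \cite{Kindred}. He also shows that the isotopy classes of the two checkerboard surfaces determine a prime alternating diagram, a result close to Proposition \ref{invariantprop}. From Banks we take the use of Theorem \ref{connectedthm}, the $P$--arcs of Section \ref{ontosection} (which follow Gabai \cite{Gabai}) and the argument for Lemma \ref{simplexlemma}. Lemma \ref{countlemma} is a signed relative of the classical count of the components of a medial link by a mod 2 Laplacian (see \cite{SW}). The non-positive curvature in Lemma \ref{liftlemma} is well known, and goes back to Weinbaum \cite{Weinbaum}; for its application to checkerboard surfaces, following Aitchison and Agol, see \cite{SS}.

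After the definitions in Section \ref{complexsection}, we translate $\kc{D}$ into arcs on $W$ in Section \ref{arcsection}, and show that $\mathcal{A}$ is simplicial. Section \ref{ontosection} shows that it is onto, and Section \ref{distinctsection} completes the proof of Theorem \ref{mainthm}. Theorem \ref{ballthm} is deduced in Section \ref{ballsection}.

\section{The complex of Hirasawa--Sakuma}\label{complexsection}

Fix $L$ and $D\subset\sphere$ as in Theorem \ref{mainthm}, with $n$ crossings and $s$ black regions. If $n=0$ both complexes are points, so assume $n>0$. Then $M$ is irreducible and has incompressible boundary. The diagram $D$ is connected, and as $L$ is prime, two of its regions share at most one edge (\cite{Menasco} Theorem 1). The Alexander polynomial of $L$ is non-zero (\cite{Crowell,Murasugi}), so every Seifert surface is connected, and minimal genus means maximal Euler characteristic.

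Let $\Gamma\subset\sphere$ be the Seifert graph, whose vertices are the black regions and whose edges are the crossings. Each face of $\Gamma$ contains one white region, and is a polygon with distinct vertices.

\begin{definition}
A \textit{chord} is an edge of $\Gamma$, or an arc across a face of $\Gamma$ whose ends are adjacent in $\Gamma$. Let $G$ be the plane graph made of one chord from each isotopy class, where isotopies of $\sphere$ fix all the vertices. The edges of $G$ joining two given adjacent vertices form a \textit{bundle}. A bundle with more than one edge is a \textit{$\theta$--graph}.
\end{definition}

The edges of $G$ can indeed be drawn with disjoint interiors. Two chords with interleaved ends in one face would close up, along edges of $\Gamma$, to give two circles in $\sphere$ crossing exactly once. In \cite{Banks} the graph $G$ is called $G^{\mathcal{F}}(D)$.

An edge $e$ of $G$ joins a clockwise Seifert circle to an anticlockwise one, so these two circles cross $e$ in the same direction. Say they cross from the face $e^-$ of $G$ to the face $e^+$. For a function $h$ on the faces of $G$, put
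\[
\delta h(e)=h(e^-)-h(e^+).
\]
Note that $\delta h$ determines $h$ up to a constant. We write $\one_\Lambda$ for the indicator function of a set $\Lambda$ of faces.

\begin{definition}
Pull the $\theta$--graphs apart at any vertices they share. A component of the complement of the resulting disjoint graphs is a \textit{$\theta$--region}. We identify it with the set of faces of $G$ that it contains.
\end{definition}

\begin{remark}\label{deltaremark}
Over $\mathbb{Z}$ or $\mathbb{R}$, the map $\delta$ sends the functions that are constant on $\theta$--regions onto the functions on $\E(G)$ with sum zero on each bundle. For the sum of $\delta h$ round a bundle telescopes. Conversely, a function supported on one $\theta$--graph with sum zero is $\delta h$ for some $h$ that is constant on each complementary disc of that $\theta$--graph.
\end{remark}

\begin{definition}
A vertex of $\kc{D}$ is a weighting $w\colon\E(G)\to\mathbb{Z}_{\geq0}$ whose total on each bundle is the number of edges of $\Gamma$ with the same ends. Distinct vertices $w_0,\ldots,w_k$ span a simplex if the $\theta$--regions can be ordered as $r_1,\ldots,r_l$ so that the functions $w_0+\delta\one_{r_1\cup\cdots\cup r_j}$, for $0\leq j\leq l$, are all non-negative and include $w_0,\ldots,w_k$.
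\end{definition}

The weights outside the $\theta$--graphs are forced, and are omitted in \cite{Banks}. The diagram $D$ itself gives a vertex, by counting the crossings in each class of chords.

A crossing $c$ and a non-isotopic chord $e$ across a face, with the same ends, form a \textit{flype circle}. The \textit{flype} along it gives a half turn to the tangle on one side, undoing $c$ and creating a crossing at $e$. The result is another reduced, special alternating diagram, in which one unit of weight has moved from $c$ to $e$.

\begin{definition}
Given a vertex $w$, flype $D$ until the weights are $w$, and call the result $D_w$. Let $R_w\subset M$ be the black surface of $D_w$, carried back by the isotopies of $\Sphere$ that realise the flypes. Then $\mathcal{A}(w)$ is the isotopy class of $R_w$.
\end{definition}

Section \ref{flypesubsection} will confirm that this recipe makes sense and that the choices in it do not matter. First we restate the definition of a simplex.

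\begin{lemma}[compare \cite{Banks} Section 3.3]\label{simplexlemma}
For distinct vertices $w_0,\ldots,w_k$ of $\kc{D}$ the following are equivalent.
\begin{itemize}
\item[(a)] They span a simplex.
\item[(b)] Each difference $w_i-w_j$ is $\delta\one_\Lambda$ for some set $\Lambda$ of faces.
\item[(c)] After reordering $w_1,\ldots,w_k$, there are sets of faces $\Lambda_1\supset\cdots\supset\Lambda_k$ with $w_j=w_0+\delta\one_{\Lambda_j}$.
\end{itemize}
\end{lemma}
\begin{proof}
That (a) implies (b) is clear, since replacing $\Lambda$ by its complement changes the sign of $\delta\one_\Lambda$. Given (b), write $w_j=w_0+\delta\one_{\Lambda_j}$. Then $\one_{\Lambda_i}-\one_{\Lambda_j}$ differs from an indicator function by a constant, so it cannot take both the values $1$ and $-1$. Hence the sets are nested, which is (c).

Assume (c). By Remark \ref{deltaremark} each $\Lambda_j$ is a union of $\theta$--regions. Extend the chain by the empty set and the set of all faces. To refine it one $\theta$--region at a time, we need only the following claim. If $w$ and $w+\delta\one_\Lambda$ are vertices, where $\Lambda$ is a non-empty union of $\theta$--regions, then $w+\delta\one_r\geq0$ for some $\theta$--region $r\subset\Lambda$.

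If this fails, each $r\subset\Lambda$ has an edge $e$ with $e^+\in r$, $e^-\notin r$ and $w(e)=0$. As $w+\delta\one_\Lambda\geq0$, we have $e^-\in\Lambda$. Repeatedly stepping across such edges, we find a loop that crosses the separated $\theta$--graphs at least once, only at edges of weight $0$, and always from $e^+$ to $e^-$. Such a loop crosses every edge of any $\theta$--graph it meets. This is impossible, as each bundle has positive total weight.
\end{proof}

\section{Arc form}\label{arcsection}

\subsection{Definition}

Let $R,W\subset M$ be the black and white surfaces of $D$ in their usual position; $W$ need not be orientable. They meet in $n$ vertical \textit{crossing arcs}, which cut them into the black and white regions. Their union cuts $M$ into a ball $\bbb{a}$ above the diagram and a ball $\bbb{b}$ below it. Because $D$ alternates, on each torus of $\partial M$ the curves $\partial R$ and $\partial W$ always cross with the same sign. Thus they have different slopes and meet minimally. Every Seifert surface has the same boundary slopes as $R$.

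Arcs in $W$ are properly embedded, and their ends may slide along $\partial W$ during homotopies and isotopies. We use two standard facts (see \cite{Epstein}). Disjoint, homotopic, essential arcs cobound a strip. A system of disjoint essential arcs is determined up to isotopy by the homotopy classes of its arcs, counted with multiplicity.

\begin{definition}
A Seifert surface $S$ is \textit{tight} if it is transverse to $W$ and $\partial S$ meets $\partial W$ minimally. It is in \textit{arc form} if, in addition, $S\cap W$ consists of arcs, and these cut $S$ into discs.
\end{definition}

\begin{lemma}\label{arcformlemma}
Let $S_0,\ldots,S_k$ be in arc form.
\begin{itemize}
\item[(1)] If $S_0\cap W$ and $S_1\cap W$ are isotopic in $W$, then $S_0$ and $S_1$ are isotopic.
\item[(2)] Suppose the systems $S_j\cap W$ can be isotoped to be disjoint, with their ends in the repeating order $0,1,\ldots,k$ round each component of $\partial W$. Then $S_0,\ldots,S_k$ can be isotoped to be pairwise disjoint.
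\end{itemize}
\end{lemma}
\begin{proof}
An isotopy of $W$ extends to one of the pair $(M,W)$. So we may assume that the arc systems coincide in (1), and are in the stated position in (2).

Cutting a torus of $\partial M$ along $\partial W$ gives an annulus, which $\partial S_j$ crosses in spanning arcs. Once their ends are fixed, such arcs are determined up to isotopy by how far they twist round the annulus, and this is fixed by the slope of $\partial S_j$. Hence in (1) we can arrange that $\partial S_1=\partial S_0$, keeping $W$ fixed. In (2), there are $k$ disjoint parallel copies of $\partial S_0$ such that the $j$th meets $\partial W$ exactly at the ends of $S_j\cap W$. We move $\partial S_j$ onto this copy.

Now cut $M$ along $W$. The result consists of two balls glued along the black regions, so it is a handlebody and is irreducible. Each $S_j$ becomes a family of disjoint discs. By the usual innermost circle argument, two such families with the same boundary are isotopic, and families with disjoint boundaries can be made disjoint, in each case keeping the boundary of the handlebody fixed.
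\end{proof}

\subsection{Some surfaces in arc form}\label{flypesubsection}

A white region of $W$ is a polygon whose sides are alternately crossing arcs and arcs of $\partial W$. Collapsing the latter to points gives the corresponding face of $\Gamma$. In this way each chord gives an arc in $W$, the edges of $\Gamma$ giving the crossing arcs. Let $\mathcal{E}(D)$ be the set of isotopy classes of arcs given by chords. Homology of arcs will mean homology in $H_1(W,\partial W;\mathbb{Z}/2)$.

\begin{lemma}\label{chordlemma}
The arcs given by chords are essential, and this construction is a bijection $\E(G)\to\mathcal{E}(D)$. Two edges lie in the same bundle exactly when their arcs are homologous. An arc lies in $\mathcal{E}(D)$ exactly when it is homologous to some crossing arc and can be isotoped off all of them.
\end{lemma}
\begin{proof}
The surface $W$ deformation retracts to the planar dual of $\Gamma$, so $H_1(W;\mathbb{Z}/2)$ is generated by one loop round each black region. Consider an arc in a white region whose ends abut the black regions $u$ and $v$. If $u\neq v$, it has odd intersection with the loops round $u$ and $v$ and with no others. If $u=v$, it has even intersection with every loop. Each crossing arc can be pushed into a white region, so by duality this proves everything except the bijection.

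Two disjoint chords are isotopic exactly when they cobound a disc with no vertex inside. The edges of $\Gamma$ cut such a disc into a chain of bigons, each within a face. Likewise the two arcs are isotopic exactly when they cobound a strip. The crossing arcs, being essential, cut such a strip into a chain of strips, each within a white region. These two kinds of chain correspond under the collapse.
\end{proof}

From now on we view the edges of $G$ as disjoint arcs in $W$. They cut $W$ into discs, which correspond to the faces of $G$. Orient $\partial W$ in the direction of $L$. Then at \emph{both} ends of an arc $e$, the curve $\partial W$ passes from the $e^-$ side to the $e^+$ side.

\begin{definition}
For a vertex $w$ of $\kc{D}$, let $\alpha(w)$ be the arc system in $W$ with $w(e)$ parallel copies of each $e\in\E(G)$.
\end{definition}

By Lemma \ref{chordlemma}, distinct vertices give non-isotopic systems. The systems that occur are those made of arcs from $\mathcal{E}(D)$ that have as many arcs in each homology class as $R\cap W$ has.

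\begin{lemma}\label{flypelemma}
Let $D'$ be obtained from $D$ by the flype along $c\cup e$. The flype identifies $W$ with the white surface of $D'$. Under this identification, the crossing arcs of $D'$ are those of $D$ with $c$ replaced by $e$, and $\mathcal{E}(D')=\mathcal{E}(D)$.
\end{lemma}
\begin{proof}
A sphere that meets $\sphere$ vertically along the flype circle meets $W$ in just the two arcs $c$ and $e$. So the part of $W$ inside it is attached to the rest by a half-twisted band with co-core $c$ and a flat band with co-core $e$. The flype gives the inner part a half turn about the axis through these bands. This takes the white regions and crossing arcs of the tangle to those of the overturned tangle, flattens the first band, and puts a half twist in the second. The image of $W$ is therefore a checkerboard surface of $D'$, with the stated crossing arcs. It is the white one, because $\partial W$ passes the two ends of each of these arcs in the same direction.

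The crossing arcs of $D'$ thus lie in $\mathcal{E}(D)$, and represent the same homology classes as those of $D$. Since the arcs of $\mathcal{E}(D)$ are disjoint from each other, Lemma \ref{chordlemma} for $D'$ gives $\mathcal{E}(D)\subset\mathcal{E}(D')$. The inverse flype gives the reverse inclusion.
\end{proof}

\begin{corollary}\label{basecor}
For each vertex $w$, the surfaces $R_w$ and $W$ are the checkerboard surfaces of $D_w$, and $R_w$ is in arc form with $R_w\cap W=\alpha(w)$. The map $\mathcal{A}$ is well defined, and its image is unchanged if $D$ is replaced by $D_w$.
\end{corollary}
\begin{proof}
By Lemma \ref{flypelemma}, flypes preserve $W$, the set $\mathcal{E}(D)$, and the number of crossing arcs in each homology class. They therefore preserve the collection of systems $\alpha(w)$. They can move a unit of weight between any two edges of a bundle, so every $w$ is reached. The crossing arcs $\alpha(w)$ of $D_w$ cut $R_w$ into its black regions, so $R_w$ is in arc form. By Lemma \ref{arcformlemma}(1), its isotopy class depends only on $\alpha(w)$.
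\end{proof}

\subsection{From $\kc{D}$ to $\ms(L)$}

\begin{proposition}\label{simplicialprop}
If $w_0,\ldots,w_k$ span a simplex of $\kc{D}$, then $R_{w_0},\ldots,R_{w_k}$ can be made pairwise disjoint.
\end{proposition}
\begin{proof}
Take $\Lambda_1\supset\cdots\supset\Lambda_k$ as in Lemma \ref{simplexlemma}(c), and let $\Lambda_0$ be the set of all faces. For a face $f$, let $\lambda(f)$ be the largest $j$ with $f\in\Lambda_j$. For each edge $e$, consider the integers $i$ with
\[
\lambda(e^+)<i\leq\lambda(e^-)+(k+1)w_0(e).
\]
The upper limit exceeds the lower by $\sum_j w_j(e)\geq0$, and the number of these integers congruent to $j$ modulo $k+1$ is $w_0(e)+\delta\one_{\Lambda_j}(e)=w_j(e)$.

Draw one parallel copy of $e$ for each such $i$, in increasing order from $e^+$ to $e^-$, and label it by $i$ modulo $k+1$. The arcs labelled $j$ form $\alpha(w_j)$. Travelling backwards along $\partial W$, we always cross from $e^+$ to $e^-$, and as we do so the labels count upwards from $\lambda(e^+)+1$ to $\lambda(e^-)$, modulo $k+1$. If $e$ has no copies then $\lambda(e^+)=\lambda(e^-)$. Hence each label we meet is one more than the last, and Lemma \ref{arcformlemma}(2) applies.
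\end{proof}

\section{Putting surfaces into arc form}\label{ontosection}

\subsection{Counting circles}

Let $P$ consist of one point in the interior of each edge of $D$. These $2n$ points cut the link into $n$ overpasses and $n$ underpasses. For $p\in P$, let $[p]$ be the black region that $p$ abuts.

\begin{definition}[\cite{Banks} Section 3.1]
A \textit{set of $P$--arcs} consists of $n$ disjoint arcs in the white regions that join the points of $P$ in pairs.
\end{definition}

Fix a set of $P$--arcs. With the projections of the overpasses they form disjoint circles in $\sphere$, the \textit{upper circles}. With the underpasses they form the \textit{lower circles}. Let $m$ be the total number of circles of both kinds. Let $\Gamma'$ be the graph with the same vertices as $\Gamma$ and an edge from $[p]$ to $[q]$ for each $P$--arc with ends $p,q$. Observe that the same rule, applied to the overpasses or to the underpasses, gives $\Gamma$.

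\begin{lemma}\label{countlemma}
We have $m\leq s$. If $m=s$, then any two vertices are joined by the same number of edges in $\Gamma'$ as in $\Gamma$.
\end{lemma}
\begin{proof}
For each circle $C$ choose one of its two sides, and let $x_C\in\mathbb{R}^s$ be the indicator function of the black regions on that side. Suppose $C$ is an upper circle, and $\sigma$ is an overpass or a $P$--arc, with ends $p,q$. We claim that
\begin{equation}\label{sideeq}
x_C[p]\neq x_C[q]\quad\Longleftrightarrow\quad\sigma\subset C.
\end{equation}
If $\sigma\not\subset C$ then $\sigma$ is disjoint from $C$, so $[p]$ and $[q]$ are on the same side. Next, since $D$ is connected and alternating, a traveller entering an overpass at a point of $P$ always has the black region on the same hand. Going round $C$ we alternately enter and leave overpasses. So the black regions at consecutive points of $P\cap C$ are on opposite sides of $C$. This proves \eqref{sideeq}, and also shows that $\Gamma'$ has no loops. The same holds for lower circles and underpasses.

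Let $\Delta$ be the Laplacian matrix of $\Gamma$. That is, $(\Delta x)(u)=\sum(x(u)-x(v))$, summed over the edges $uv$ at $u$. Define $\Delta'$ likewise from $\Gamma'$. In both graphs the edges at $u$ are indexed by the points $p\in P$ with $[p]=u$. By \eqref{sideeq}, when $x=x_C$ the term indexed by $p$ is, in both sums, $2x_C(u)-1$ if $p\in C$ and $0$ otherwise. Therefore
\[
(\Delta-\Delta')x_C=0
\]
for every circle $C$. The constant functions also lie in the kernel of $\Delta-\Delta'$.

Suppose that $\sum t_Cx_C$ is constant. Each $P$--arc lies on one upper circle $C$ and one lower circle $C'$, and comparing values at its two ends gives $t_C=\pm t_{C'}$, by \eqref{sideeq}. Comparing values at the two black regions of a crossing gives the same relation for the two circles through that crossing. As $D$ is connected, all the $|t_C|$ are equal. Hence any $m-1$ of the $x_C$, together with the constant function $1$, are linearly independent. Thus
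\[
m\leq\dim\ker(\Delta-\Delta')\leq s.
\]
If $m=s$ then $\Delta=\Delta'$. The off-diagonal entries of a Laplacian are minus the numbers of edges between pairs of vertices, so the result follows.
\end{proof}

\subsection{Adjacent surfaces come from flypes}

\begin{proposition}\label{adjacentprop}
A minimal genus Seifert surface $S$ that is disjoint from $R$ is isotopic to $R_w$ for some vertex $w$.
\end{proposition}
\begin{proof}
Cutting $\partial M$ along $\partial R$ gives annuli, whose cores are the curves of $\partial S$. The curves of $\partial W$ cross these annuli in spanning arcs, one for each edge of $D$. Isotope $S$ in the complement of $R$ so that it is transverse to $W$ and $\partial S$ runs along the side of $L$ opposite to $\partial R$. Then $\partial S$ meets each spanning arc once, in a point that we identify with the corresponding point of $P$. It follows the overpasses in $\bbb{a}$ and the underpasses in $\bbb{b}$.

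A closed curve of $S\cap W$ lies in a white region, and so bounds a disc there. As $S$ is incompressible and $M\setminus R$ is irreducible, these curves can be removed, innermost first. Now $S$ is tight and $S\cap W$ is a set of $P$--arcs.

These $n$ arcs cut $S$ into pieces, each with non-empty boundary. The boundary curves of the pieces in $\bbb{a}$ correspond to the upper circles, and those in $\bbb{b}$ to the lower circles. A connected surface with $b\geq1$ boundary curves has Euler characteristic at most $b$, with equality only for a disc. Since $S$ has minimal genus,
\[
s-n=\chi(R)\leq\chi(S)\leq m-n.
\]
By Lemma \ref{countlemma} equality holds throughout. So all the pieces are discs, and $S$ is in arc form. The same lemma now says that each $P$--arc comes from a chord, and that each bundle receives the correct number of them. That is, $S\cap W$ is isotopic to $\alpha(w)$ for a vertex $w$. By Lemma \ref{arcformlemma}(1) and Corollary \ref{basecor}, $S$ is isotopic to $R_w$.
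\end{proof}

\begin{corollary}\label{ontocor}
Every vertex of $\ms(L)$ is in the image of $\mathcal{A}$.
\end{corollary}
\begin{proof}
By Corollary \ref{basecor} and Proposition \ref{adjacentprop} applied to $D_w$, the image contains every neighbour of each of its vertices $\mathcal{A}(w)$. Now use Theorem \ref{connectedthm}.
\end{proof}

\section{Distinguishing surfaces by their arcs}\label{distinctsection}

\subsection{The arcs are an isotopy invariant}

Let $\wt{M}$ be the universal cover of $M$. A \textit{lift} of a surface is a component of its preimage in $\wt{M}$. We use the following standard fact (\cite{BH} Chapter II.5, \cite{Sageev}). If the vertex links of a finite square complex have no cycles of length less than $4$, then its universal cover is CAT(0), and each hyperplane of the cover is a convex tree.

\begin{lemma}\label{liftlemma}
Each lift of $W$ is simply connected, and meets each lift of $R$ in at most one arc.
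\end{lemma}
\begin{proof}
Let $X\subset M$ be the square complex dual to $R\cup W$. It has a vertex in each of $\bbb{a}$ and $\bbb{b}$, an edge through each region, and a square transverse to each crossing arc. This is the Dehn complex of $D$, and $M$ deformation retracts onto it (see \cite{SY} Section 2). The surfaces $R$ and $W$ deformation retract onto their spines $R\cap X$ and $W\cap X$, which are the two hyperplanes of $X$.

The square at a crossing has one corner for each of the four edge-ends of $D$ there. The two ends that pass under give corners in $\bbb{a}$, and the two that pass over give corners in $\bbb{b}$. Each edge of $D$ has one end of each kind. So the link of either vertex of $X$ is the planar dual of the graph $D$. This is bipartite, and has no multiple edges because two regions share at most one edge. Hence $\wt{X}$ is CAT(0).

Lifts of $R$ and $W$ deformation retract onto hyperplanes of $\wt{X}$, so they are simply connected. The arcs in which two lifts meet correspond to the points in which their hyperplanes meet. These points form a discrete convex set, so there is at most one.
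\end{proof}

\begin{proposition}\label{invariantprop}
Let $S$ be a tight surface isotopic to $R_w$. Then the arcs of $S\cap W$, ignoring any closed curves, form a system isotopic to $\alpha(w)$.
\end{proposition}
\begin{proof}
By Corollary \ref{basecor} we may replace $D$ by $D_w$, and so assume $R_w=R$. Lifting the isotopy gives a bijection $\wt{R}\mapsto\wt{S}$ from the lifts of $R$ to those of $S$, which commutes with covering transformations.

Fix a lift $\wt{W}$ of $W$. Let $\ell$ be one of its boundary lines, lying in the plane $\Pi\subset\partial\wt{M}$. Curves of different slopes on a torus that meet minimally lift to lines that cross exactly once. Therefore $|\ell\cap\wt{R}|$ is the number of boundary lines of $\wt{R}$ in $\Pi$, and similarly for $\wt{S}$. The isotopy does not change this number, so
\[
|\ell\cap\wt{S}|=|\ell\cap\wt{R}|\qquad\textrm{for every }\ell.
\]
By Lemma \ref{liftlemma}, either both $\wt{R}$ and $\wt{S}$ miss $\partial\wt{W}$, or each meets it in exactly two points. Every such point is an end of a lifted arc of intersection. So in the second case $\wt{R}\cap\wt{W}$ and $\wt{S}\cap\wt{W}$ each contain exactly one lifted arc, and these two arcs join the same boundary lines of $\wt{W}$.

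This pairing of arcs in $\wt{W}$ commutes with the covering transformations of the universal cover $\wt{W}\to W$. It therefore descends to a bijection between the arcs of $R\cap W$ and those of $S\cap W$ in which corresponding arcs are homotopic.
\end{proof}

\begin{corollary}\label{injectivecor}
The map $\mathcal{A}$ is injective on vertices.
\end{corollary}
\begin{proof}
If $R_{w'}$ is isotopic to $R_w$ then $\alpha(w')$ is isotopic to $\alpha(w)$, and so $w'=w$.
\end{proof}

\subsection{Disjoint surfaces are adjacent in $\kc{D}$}

\begin{proposition}\label{edgeprop}
If $R_w$ and $R_{w'}$ can be made disjoint, then $w'-w=\delta\one_\Lambda$ for some set $\Lambda$ of faces.
\end{proposition}
\begin{proof}
Take disjoint representatives $S$ and $S'$. Their boundaries are parallel, so one isotopy of $M$ makes both tight. Points of $\partial S$ and $\partial S'$ then alternate along $\partial W$. By Proposition \ref{invariantprop} we may assume that the arcs of $(S\cup S')\cap W$ are close parallel copies of the edges of $G$, with $w(e)$ copies of $e$ belonging to $S$ and $w'(e)$ to $S'$. These arcs cut $W$ into discs, because the crossing arcs $\alpha(w)$ of $D_w$ already do so.

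The ends of the arcs cut the oriented curves $\partial W$ into intervals. Give an interval the value $1$ if it runs from $S$ to $S'$, and $0$ if it runs from $S'$ to $S$. Since $\partial W$ passes both ends of an arc in the same direction, the two intervals on a given side of an arc have the same value. So all the intervals round any one disc have the same value. Each face of $G$, away from its edges, lies in one disc, so this defines a function $h$ from the faces of $G$ to $\{0,1\}$.

As we pass from $e^-$ to $e^+$, the value drops by $1$ at each arc of $S'$ and rises by $1$ at each arc of $S$. Hence $\delta h(e)=w'(e)-w(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Corollaries \ref{ontocor} and \ref{injectivecor}, $\mathcal{A}$ is a bijection on vertices. It takes simplices to simplices by Proposition \ref{simplicialprop}. So does its inverse, by Proposition \ref{edgeprop} and Lemma \ref{simplexlemma}.
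\end{proof}

\section{The shape of $\ms(L)$}\label{ballsection}

Lemma \ref{simplexlemma} also exhibits $\kc{D}$ as an alcoved polytope, in the sense of Lam and Postnikov \cite{LP}.

\begin{proof}[Proof of Theorem \ref{ballthm}]
Let $H$ be the space of real functions on the $\theta$--regions, modulo constants. The hyperplanes $h(r)-h(r')=i$, for $r\neq r'$ and $i\in\mathbb{Z}$, give the standard triangulation of $H$ by alcoves. Its vertices are the classes of integer functions. Its simplices are the sets $\{h,h+\one_{\Lambda_1},\ldots,h+\one_{\Lambda_k}\}$ with $h$ integral and the $\Lambda_j$ nested.

Fix a vertex $w$ of $\kc{D}$, and let $Q=\{h\in H:w+\delta h\geq0\}$. This convex set is bounded by hyperplanes of the triangulation, so it is the union of the simplices whose vertices it contains. By Remark \ref{deltaremark} and Lemma \ref{simplexlemma}, the map $h\mapsto w+\delta h$ identifies this subcomplex with $\kc{D}$. The same map identifies $Q$ with the set of non-negative real weightings having the prescribed total on each bundle. That set is a product of simplices, one of dimension $|\E(\theta)|-1$ for each $\theta$--graph $\theta$. The result follows from Theorem \ref{mainthm}.
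\end{proof}

\end{document}
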